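# Realizability on orthogonal surfaces is NP-complete in every dimension at least four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felsner and Kappes asked which $d$-polytopes can be realized on an orthogonal surface in $\mathbb R^d$. For $d\le 3$ all of them can. For larger $d$, they gave a necessary counting criterion and some realizable families. We prove that for every fixed $d\ge4$ the problem is NP-complete for simplicial polytopes, whether or not the outer facet is prescribed. We also construct non-realizable simplicial polytopes with no small obstruction.

## 1. Introduction

A finite antichain $V\subset\mathbb R^d$ generates the *orthogonal surface* $\partial(V+\mathbb R^d_{\ge0})$. The corners of this surface, called characteristic points, form the *cp-order* under coordinatewise comparison [FK]. Let $P$ be a $d$-polytope with a facet $A$. The pair $(P,A)$ is *realizable* if the poset of nonempty proper faces of $P$ other than $A$ is isomorphic to such a cp-order. The polytope $P$ is realizable if some pair $(P,A)$ is.

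Scarf [Sca] proved that every generic suspended surface realizes a simplicial polytope. The converse question, which polytopes are realizable, is Problem 1 of Felsner and Kappes [FK]. Bayer, Peeva and Sturmfels [BPS] had raised it for Scarf complexes of monomial ideals.

**Previous results.**

- For $d\le3$ every pair is realizable. This comes from work of Schnyder [Sch], Brightwell and Trotter [BT], Miller [M] and Felsner [F1].
- For simplicial $P$, realizability of $(P,A)$ is equivalent to the above poset having order dimension $d$. Non-realizable pairs exist for $d=4$ [BPS].
- Simplicial 4-polytopes with very dense graphs are not realizable [AFT, HM].
- Felsner and Kappes [FK], see also [K], proved a necessary criterion that counts the facets containing a face. It detects 2344 of the 2957 balls obtained from non-realizable simplicial 4-polytopes on nine vertices. They also realized stacked polytopes, polytopes with $d+2$ vertices, and certain prisms.

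Order dimension is NP-hard for general posets [Y, FMP], but those reductions do not produce face posets of polytopes. To my knowledge, the complexity of realizability was unknown for every $d\ge4$.

**Theorem 1.** *Fix $d\ge4$. Both versions of the realizability problem in [FK] are NP-complete:*

- (A) *Given a simplicial $d$-polytope $P$, decide whether $P$ is realizable.*
- (B) *Given a simplicial $d$-polytope $P$ and a facet $A$, decide whether $(P,A)$ is realizable.*

*This holds even when $P$ is given by both its facets and rational vertex coordinates.*

Thus, unless NP = coNP, the Felsner–Kappes criterion cannot be extended to a complete system of obstructions with polynomially checkable certificates. It also follows that recognizing the Scarf complexes of generic artinian monomial ideals in $d\ge 4$ variables is NP-hard.

The second result needs no complexity assumption. It shows that no finite list of forbidden subcomplexes characterizes the realizable simplicial pairs.

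**Theorem 2.** *For all $d\ge4$ and $K\ge1$ there is a non-realizable simplicial $d$-polytope $P$, with a facet $A$, such that every subcomplex of $\partial P\setminus\{A\}$ on at most $K$ vertices is contained in the Scarf complex of a generic suspended surface in $\mathbb R^d$.*

**Outline.** We encode a formula by points in $\mathbb R^4$ with carefully placed ties between coordinates. Certain triples of points, called switches, admit two ways of breaking their ties. This is a four-dimensional version of reversing a directed triangle in a Schnyder wood (see [F2]). A weighted form of the exponential convex hull of [Sca, BPS] gives one polytope that is compatible with all switch states. An unsatisfied clause forces a directed cycle in one coordinate order.

## 2. Preliminaries

Let $R=(<_1,\dots,<_d)$ be linear orders on a finite set. A set $F$ *covers* an element $v$ if for every $i$ there is $f\in F$ with $v<_if$. Here $v\in F$ is allowed. Let $\Sigma(R)$ be the simplicial complex of sets that cover no element. In particular, each member of a face is the largest member of that face in some order.

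Call $R$ *suspended* on $A=\{A_1,\dots,A_d\}$ if each $A_i$ is largest in $<_i$ and lies below all elements outside $A$ in the other orders. The elements outside $A$ are *inner*, and we assume there is at least one. These complexes $\Sigma(R)$ are the Scarf complexes of generic suspended surfaces. (An element that covers another element can be deleted without changing the complex.) Scarf's theorem says that $\Sigma(R)\cup\{A\}$ is the boundary complex of a simplicial $d$-polytope.

**Lemma 3.** *Let $P$ be a simplicial $d$-polytope with a facet $A$, and put $\Delta=\partial P\setminus\{A\}$. The following are equivalent.*

1. *$(P,A)$ is realizable.*
2. *The face poset of $\Delta$ has order dimension at most $d$.*
3. *$\Delta=\Sigma(R)$ for some $R$ suspended on $A$.*
4. *$\Delta\subseteq\Sigma(R)$ for some $R$ suspended on $A$.*

*Proof.* A cp-order is a suborder of $\mathbb R^d$, so (1) implies (2). That (2) implies (3) is [BPS, Theorem 6.5(b)]. The cp-order of a generic surface is the face poset of its Scarf complex [FK], so (3) implies (1). Finally, (3) and (4) are equivalent by Scarf's theorem, since a triangulated $(d-1)$-sphere contains no other $(d-1)$-sphere as a subcomplex. ∎

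We then also call $\Delta$ realizable. Condition (4) shows that problems (A) and (B) are in NP. Until Section 7 we take $d=4$.

## 3. The configuration

Let $\Phi$ be a CNF formula with variables $1,\dots,n$ and clauses $1,\dots,m$, where $n,m\ge2$. Assume that each clause has at least two distinct variables and is either *positive* (no literal is negated) or *negative* (all are negated). Number the positive clauses first.

Satisfiability of such formulas is NP-complete. Indeed, split each clause $C^+\vee C^-$ of an arbitrary formula into $(C^+\vee\xi)\wedge(C^-\vee\neg\xi)$ with a new variable $\xi$, and remove unit clauses by propagation.

We identify a rectangle $[\alpha,\beta]\times[\gamma,\delta]$ with the point
$$(\alpha,-\beta,\gamma,-\delta)\in\mathbb R^4.$$
Coordinates $1,2,3,4$ correspond to the left, right, bottom and top sides. We have $v\le v'$ exactly when $v\supseteq v'$. The join (coordinatewise maximum) of intersecting rectangles is their intersection.

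Put
$$Y_k=10mk,\qquad L_j=m+3j,\qquad X=10m+10,\qquad N=10m(n+1).$$

**Switches.** For each occurrence of variable $k$ in clause $j$, take three rectangles, forming a *switch*:
$$
\begin{aligned}
a_{kj}&=[10j,\ X]\times[Y_k-j,\ Y_k+L_j],\\
b_{kj}&=[10j,\ X]\times[Y_k-L_j,\ Y_k+j],\\
c_{kj}&=[10j-1,\ X+m+1-j]\times[Y_k-j,\ Y_k+j].
\end{aligned}
$$
Any two of them intersect in the *core* $[10j,X]\times[Y_k-j,Y_k+j]$. We call $a_{kj}$ an upper *arm* and $b_{kj}$ a lower arm. Their *tips* are the heights $Y_k+L_j$ and $Y_k-L_j$, respectively.

**Connectors and shields.** For a clause $j$ with variables $k_1<\dots<k_\ell$, take
$$
\begin{aligned}
e_{jr}&=[10j,\ 10j+3]\times[Y_{k_r}+L_j-1,\ Y_{k_{r+1}}-L_j+1]\qquad(1\le r<\ell),\\
e_{j0}&=[10j,\ 10j+1]\times[Y_{k_1}-L_j-1,\ Y_{k_\ell}+L_j+1],\\
z_j&=[10j-2,\ 10j+2]\times[Y_{k_1}-L_j+1,\ Y_{k_\ell}+L_j-1].
\end{aligned}
$$
The $e$'s are *connectors* and $z_j$ is the *shield*. Arrange the rectangles with left side $10j$ in the *clause cycle*
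$$
b_{k_1j},\ a_{k_1j},\ e_{j1},\ b_{k_2j},\ a_{k_2j},\ \dots,\ b_{k_\ell j},\ a_{k_\ell j},\ e_{j0}.\tag{1}
$$

The following observations are used in all the containment checks below.

- All rectangles have integer corners and lie in $[1,N-1]^2$.
- The switches of variable $k$ lie between the heights $Y_k\pm4m$.
- The connectors and shield of clause $j$ lie between the abscissas $10j-2$ and $10j+3$.
- For fixed $k$, arms with larger $j$ are narrower and taller. Their tips are at least $3$ apart and lie beyond all cores of variable $k$.

**Grid.** For $s\in\{\frac14,\frac34,\dots,N-\frac14\}$ take the points
$$u_s=(s,\,-s,\,s-N,\,-s-N),\qquad w_s=(s-N,\,-s-N,\,s,\,-s).$$
Think of $u_s$ as a vertical line and $w_s$ as a horizontal line. The $u$'s are below all rectangles and all $w$'s in coordinates 3 and 4. The $w$'s are below all rectangles and all $u$'s in coordinates 1 and 2.

**Blockers.** For every pair $a_{kj},b_{kj'}$ with $j\ne j'$, take the point
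$$(a_{kj}\vee b_{kj'})-\theta(1,1,1,1),$$
using a different rational $\theta\in(0,\frac14)$ for each pair. The word "rectangle" will never include blockers or grid vertices.

Let $V$ be the set of all these points, the inner vertices. Adjoin four symbols $A=\{A_1,\dots,A_4\}$. For $F\subseteq V\cup A$ with $F\cap V\neq\emptyset$, let $q(F)$ be the join of $F\cap V$, with coordinate $i$ replaced by $\infty$ when $A_i\in F$. Put
$$D(F)=\{v\in V:v\le q(F)\},\qquad T(v)=\{i:v_i=q_i(F)\}\quad(v\in D(F)).$$

### Ties

Two inner vertices are *tied* in coordinate $i$ if they agree in it. Grid vertices and blockers have no ties. By the formulas above, two intersecting rectangles can be tied only in the following ways.

- **(T1)** Within a switch: $a,b$ in coordinates 1 and 2; $a,c$ in coordinate 3; and $b,c$ in coordinate 4.
- **(T2)** Two arms of the same variable and different clauses, in coordinate 2.
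- **(T3)** A connector and another member of its clause cycle, in coordinate 1.

Ties of type (T1) are *switch ties*. A *wire tie* is a tie of type (T2) between two upper arms or two lower arms, or a tie of type (T3) between neighbours in the cycle (1).

**Lemma 4.** *Suppose no point of $V$ is strictly below $q(F)$ in all coordinates, and let $v\in D(F)$. Then the ties between $v$ and other members of $D(F)$ are either all switch ties, or all wire ties in a single coordinate.*

*Proof.* Write $D=D(F)$. The hypothesis has three consequences.

- (i) The rectangles in $D$ intersect pairwise, since a grid line separating two of them would be strictly below $q(F)$. Hence they have a common point.
- (ii) No intersection of rectangles in $D$ lies in the interior of a shield.
- (iii) $D$ contains no pair $a_{kj},b_{kj'}$ with $j\ne j'$, because of the blockers.

By (iii), all ties of type (T2) in $D$ are wire ties. Two non-neighbours in (1) are disjoint unless one is $e_{j0}$, and then their intersection lies in the interior of $z_j$. So all ties of type (T3) in $D$ are wire ties too.

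Only arms have ties of more than one type. By symmetry let $v=a_{kj}$. If $v$ has a tie of type (T1) in $D$, then $b_{kj}\in D$, since $b_{kj}$ contains the core. By (iii), $v$ then has no tie of type (T2) in $D$.

Suppose finally that $v$ is tied to a connector $e\in D$, and also to some $v'\in D$ by a tie of type (T1) or (T2). If $v'=a_{kj'}$ with $j'>j$, then $v'\cap e=\emptyset$, contrary to (i). Otherwise $v\cap v'$ lies between the heights $Y_k\pm(L_j-3)$. Then $v\cap v'\cap e$ is empty if $e\ne e_{j0}$, and lies in the interior of $z_j$ if $e=e_{j0}$. This contradicts (i) or (ii). ∎

### Breaking ties

Put $\varepsilon=1/(100m)$. Define weights $\omega_i(v)=1+\varepsilon\lambda_i(v)\in[1,1.01]$ as follows.

- $\lambda_2(a_{kj})=j$ and $\lambda_2(b_{kj})=m-j$.
- In a positive clause, $\lambda_1$ is $0$ on lower arms, $1$ on connectors and $2$ on upper arms.
- In a negative clause, $\lambda_1$ is $0$ on upper arms, $1$ on connectors and $2$ on lower arms.
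- All other values $\lambda_i(v)$ are $0$.

An *admissible system* consists of four tournaments $<_1,\dots,<_4$ on $V\cup A$, **not necessarily transitive**, with the following properties.

1. The system is suspended on $A$, and $v_i<v'_i$ implies $v<_iv'$ for $v,v'\in V$.
2. On each wire tie in coordinate $i$, the vertex of smaller weight $\omega_i$ is smaller in $<_i$.
3. Each switch is either *true*, meaning
$$b<_1a,\qquad b<_2a,\qquad a<_3c,\qquad c<_4b,$$
or *false*, meaning that all four comparisons are reversed.

Admissible systems exist for every choice of switch states. Covering is defined for them as before.

In either state a switch is cyclic: each member loses all its ties with one partner and wins all its ties with the other.

## 4. The polytope

Put $t=\varepsilon^{-3}$. Let $\rho_i(s)$ be the number of distinct $i$-th coordinates of points of $V$ that are smaller than $s$. For $v\in V$ define
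$$x_v=\bigl(\omega_i(v)\,t^{\rho_i(v_i)}\bigr)_{i=1}^4.$$
Represent $v$ by $(x_v,1)\in\mathbb R^5$ and $A_i$ by the $i$-th unit vector. Scale these vectors to have coordinate sum 1, and let $P$ be their convex hull.

Then $P$ is a rational 4-polytope, computable in polynomial time together with its facets. The set $A$ is a facet. A set $F$ meeting $V$ lies in a facet of $P$ if and only if there is $y\in\mathbb R^4_{\ge0}$ with
$$
y_i=0\ \ (A_i\in F),\qquad y\cdot x_g=1\ \ (g\in F\cap V),\qquad y\cdot x_v\ge1\ \ (v\in V).\tag{2}
$$
Let $\Delta$ be the complex of subsets of $V\cup A$ that lie in a facet other than $A$.

Given $F$, write $G=F\cap V$, $q=q(F)$ and $D=D(F)$. Rescale $y$ by setting $\eta_i=y_it^{\rho_i(q_i)}$ for the coordinates with $q_i<\infty$. For $v\in D$,
$$
y\cdot x_v=\sum_{i\in T(v)}\omega_i(v)\eta_i+\sum_{i\notin T(v),\ q_i<\infty}\mu_i(v)\eta_i,
\qquad 0\le\mu_i(v)\le\frac{1.01}{t}.\tag{3}
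$$
For $v\notin D$,
$$y\cdot x_v\ge t\cdot\min\{\eta_i:q_i<\infty\}.\tag{4}$$

**Lemma 5.** *In every admissible system, no member of $\Delta$ covers a vertex. Consequently $P$ is simplicial and $\Delta=\partial P\setminus\{A\}$.*

*Proof.* No $A_i$ can be covered, and proper subsets of $A$ cover nothing. So let $F$ and $y$ satisfy (2), and suppose $F$ covers $v\in V$. Then $v\in D$.

Each finite $q_i$ is attained in $G$, so $\eta_i\le1$. By (2) and (3), every $v'\in D$ satisfies
$$\sum_{i\in T(v')}\eta_i\ge\frac{1-5/t}{1.01}>0.9.\tag{5}$$
In particular $T(v')\ne\emptyset$ for all $v'\in D$, so Lemma 4 applies. For each $i\in T(v)$, some $f\in G$ is tied with $v$ in coordinate $i$ and satisfies $v<_if$.

*Wire case.* If these are wire ties, then $T(v)=\{i\}$ and $\omega_i(f)\ge\omega_i(v)+\varepsilon$. Since $\omega_i(f)\eta_i\le1$,
$$y\cdot x_v\le\frac{\omega_i(v)}{\omega_i(f)}+\frac5t\le1-\frac{\varepsilon}{1.01}+5\varepsilon^3<1.$$
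This contradicts (2).

*Switch case.* Otherwise $f$ is the unique switch partner that beats $v$, and $T(v)\subseteq T(f)$. Let $o$ be the third member of the switch. Since $o\le v\vee f$, we have $o\in D$ and $T(o)\subseteq T(v)\cup T(f)=T(f)$. No coordinate is shared by all three members of a switch, so $T(o)\cap T(v)=\emptyset$. Applying (5) to $v$ and $o$ gives $y\cdot x_f>1.8$. This contradicts $f\in G$.

This proves the first assertion. Hence each member of a set $F\in\Delta$ beats all other members of $F$ in one of the four tournaments. So $|F|\le4$, and $P$ is simplicial. ∎

The next lemma supplies the faces we need.

**Lemma 6.** *A set $F$ meeting $V$ belongs to $\Delta$ in each of the following cases.*

(a) *One can choose for each $g\in G$ a coordinate $i_g\in T(g)$ that belongs to no $T(g')$ with $g'\in G\setminus\{g\}$, in such a way that every $v\in D\setminus G$ has $i_g\in T(v)$ and $\omega_{i_g}(v)>\omega_{i_g}(g)$ for some $g\in G$.*

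(b) *$F=D=\{a,b,c,o\}$, the set $T(o)$ consists of one coordinate, and $T(a),T(b),T(c)$ are the three 2-subsets of the other three coordinates.*

*Proof.* We solve (2), with $y_i=0$ for $A_i\in F$.

(a) Set $\eta_i=\varepsilon^2$ for all finite coordinates other than the $i_g$. Use the unknowns $\xi_g=\omega_{i_g}(g)\eta_{i_g}$. By (3), the equations $y\cdot x_g=1$ take the form
$$(I+E)\xi=\mathbf 1-r,\qquad \|E\|_\infty\le4\varepsilon^3,\quad \|r\|_\infty\le3.03\,\varepsilon^2.$$
Since $\varepsilon\le1/200$, they have a solution with $|\xi_g-1|\le4\varepsilon^2$. For $v\in D\setminus G$ we get
$$y\cdot x_v\ge(1-4\varepsilon^2)(1+\varepsilon/1.01)>1.$$
For $v\notin D$, inequality (4) gives $y\cdot x_v\ge t\varepsilon^2>1$.

(b) The equations are $(M+E)\eta=\mathbf 1$, where $M$ is the incidence matrix of the four sets $T(\cdot)$ and $\|E\|_\infty\le0.04$. We have $\|M^{-1}\|_\infty=3/2$, and $M^{-1}\mathbf 1$ has entries $\frac12,\frac12,\frac12,1$. The solution $\eta$ therefore differs from $M^{-1}\mathbf 1$ by at most $0.06/0.94<0.1$ in each entry. For $v\notin D$, inequality (4) gives $y\cdot x_v\ge0.4\,t>1$. ∎

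We apply Lemma 6 only to sets $F$ without blockers. The finite coordinates of $q(F)$ then lie in $\frac14\mathbb Z$. So a blocker belongs to $D(F)$ only if both of its defining arms do. This never happens in our applications.

## 5. A satisfying assignment gives a realization

**Proposition 7.** *If $\Phi$ is satisfiable, then $\Delta$ is realizable.*

*Proof.* Give every switch the truth value of its variable in a satisfying assignment. We check that the comparisons prescribed by admissibility are acyclic within each class of tied vertices.

In coordinates 3 and 4, the prescribed comparisons within classes concern disjoint pairs.

In coordinate 2 they concern arms of the same variable. Order its upper arms by weight and its lower arms by weight. Put all lower arms first if the variable is true, and last if it is false.

In coordinate 1 they orient the cycles (1). In a positive clause, each connector lies above its lower arm and below its upper arm. So the cycle is directed exactly when all its switches are false. In a negative clause, the cycle is directed exactly when all its switches are true. Since every clause is satisfied, no cycle is directed.

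Hence there is an admissible system $R$ of linear orders. By Lemma 5, $\Delta\subseteq\Sigma(R)$. Now apply Lemma 3. ∎

## 6. A realization gives a satisfying assignment

In this section $R=(<_1,\dots,<_4)$ is an **arbitrary** system of linear orders, suspended on $A$, with $\Delta=\Sigma(R)$. We do not assume that it respects the coordinates of $V$. We use only the fact that no face of $\Delta$ covers a vertex.

### The grid is rigid

**Lemma 8.** *On the grid vertices, each order $<_i$ agrees with coordinate $i$.*

*Proof.* List the grid vertices as $g_1,g_2,\dots$ by increasing first coordinate. Consecutive first coordinates differ by $\frac12$. Every grid vertex has $v_1+v_4=-N$, while every rectangle has $v_1+v_4\ge2-N$. So Lemma 6(a) applies, with $D=G$, to the sets
$$\{A_2,A_3,g_l,g_{l+1}\}\qquad\text{and}\qquad\{A_2,A_3,A_4,g_1\}.$$

The faces $\{A_2,A_3,g_l\}$ show that $<_1$ and $<_4$ are opposite on the grid. A grid vertex between $g_l$ and $g_{l+1}$ in $<_1$ would therefore be covered by $\{A_2,A_3,g_l,g_{l+1}\}$. Thus $g_l$ and $g_{l+1}$ are consecutive among the grid vertices. The last displayed face shows that $g_1$ comes first. This determines $<_1$ and $<_4$. The argument for $<_3$ and $<_2$ is symmetric. ∎

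### Locating rectangles in the grid

Let $\Gamma=\{\frac12,1,\dots,N-\frac12\}^2$. For $p=(s,h)\in\Gamma$ write $u^\pm=u_{s\pm1/4}$ and $w^\pm=w_{h\pm1/4}$. Define the *box* of a rectangle $v$ by
$$B(v)=\{p\in\Gamma:\ v<_1u^+,\ v<_2u^-,\ v<_3w^+,\ v<_4w^-\}.$$
By Lemma 8, $B(v)$ is the product of an interval of columns and an interval of rows.

Call $p\in\Gamma$ *empty* if it lies in no rectangle. Call it *exposed on $v$* if it lies on the boundary of $v$ and in no other rectangle. The following points are exposed.

| Rectangle | Exposed points |
|---|---|
| $a_{kj}$ or $b_{kj}$, with tip $h$ | $(10j+5,\ h)$ |
| $c_{kj}$ | $(X+m+1-j,\ Y_k\pm j)$ |
| $e_{j0}$ | its two left corners |
| $e_{jr}$, $r\ge1$ | $(10j+3,\ Y_{k_r}+5m)$ |
| $z_j$ | $(10j-2,\ Y_{k_r}+5m)$ for $1\le r<\ell$ |

If $p$ is exposed on the left side of $v$, then Lemma 6(a), with $D=F$, gives the face
$$\{v,u^-,w^-,w^+\}.\tag{6}$$
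The other three sides give symmetric faces. In particular every rectangle is a vertex of $\Delta$, so its box is defined.

**Lemma 9.** *The box $B(v)$ contains no empty point, and it contains every point exposed on $v$.*

*Proof.* If $p$ is empty, then $\{u^-,u^+,w^-,w^+\}$ is a face by Lemma 6(a). It does not cover $v$, so $p\notin B(v)$.

Now let $p=(s,h)$ be exposed, by symmetry on the left side of $v$. The vertex $w^+$ is below a member of the face (6) in orders 1, 2 and 4. It is not covered, so $v<_3w^+$. The same reasoning for $w^-$, $u^+$ and $u_{s-3/4}$ gives
$$v<_4w^-,\qquad v<_1u^+,\qquad v<_2u_{s-3/4}.$$
All corners are integral, so $(s-\frac12,h)$ is empty and hence not in $B(v)$. This forces $u^-<_1v$. Now $u^-$ is below a member of (6) in orders 1, 3 and 4, so $v<_2u^-$. Thus $p\in B(v)$. ∎

Every box is therefore nonempty and lies in $[1,N-1]^2$. It follows that $v$ compares in $R$ with every grid vertex exactly as the rectangle spanned by $B(v)$ does in coordinates. This has two consequences.

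- **(B1)** If $B(v)$ extends further than $B(v')$ on side $i$, then $v<_iv'$, because a grid vertex lies between them.
- **(B2)** If $\{v,v'\}\in\Delta$, then $B(v)\cap B(v')\ne\emptyset$. Otherwise this edge would cover a grid line separating the boxes.

The point half a unit outward from an exposed point is empty. So are $(10j-5,h)$ and $(X+\frac12,h)$ when $h$ is the tip of an arm of clause $j$. Lemma 9 now gives:

- **(B3)** The box of an arm of clause $j$ has the tip as its extreme row on that side. Its columns include $10j+5$ and lie in $(10j-5,X]$.
- **(B4)** The rows of $B(c_{kj})$ run exactly from $Y_k-j$ to $Y_k+j$, and this box has a column beyond $X$.

We need one more comparison.

- **(B5)** If $v$ is an arm of clause $j$ and $r\ge1$, then $v<_2e_{jr}<_2z_j$.

The last column of $B(e_{jr})$ is $10j+3$, so (B1) and (B3) give the first inequality. For the second, consider the face $\{e_{jr},u^+,w^-,w^+\}$ at the listed exposed point of $e_{jr}$. The box $B(z_j)$ contains a point further left in the same row. So $z_j$ is below a member of this face in orders 1, 3 and 4. Hence $e_{jr}<_2z_j$.

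### The wires are forced

A *link* is one of the following pairs:

- $\{a_{kj},a_{kj'}\}$ or $\{b_{kj},b_{kj'}\}$, where $j<j'$ are consecutive among the clauses containing $k$;
- a connector of a clause $j$ together with one of its two neighbours in (1).

Every link is a wire tie.

**Lemma 10.** *If $\{f,g\}$ is a link tied in coordinate $i$ and $\omega_i(f)<\omega_i(g)$, then $f<_ig$.*

*Proof.* Let $v$ be the member of the link that is an arm of clause $j$. Let $h$ be its tip, and let $v'$ be the other member.

First we show that both boxes meet row $h$. If $v=a_{kj}$, then $v\cap v'$ is one of
$$[10j',X]\times[Y_k-j,h],\qquad[10j,10j+1]\times[Y_k-j,h],\qquad[10j,10j+3]\times[h-1,h].$$
Lower arms are symmetric. No third rectangle contains this intersection, and each of $v,v'$ alone determines one of its sides. So $\{v,v'\}\in\Delta$ by Lemma 6(a), and the two boxes intersect by (B2). The box $B(v)$ ends at row $h$, while $v'$ has a listed exposed point beyond that row. Thus both boxes meet row $h$.

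Put $W=\{w_{h-1/4},w_{h+1/4}\}$. We have shown that $g$ is below a member of $W$ in orders 3 and 4. Consider the following set $F$.

| Link | $F$ | Rectangles in $D(F)$ are those containing | $D(F)\setminus F$ |
|---|---|---|---|
| $f=a_{kj},\ g=a_{kj'}$ | $W\cup\{f,u_{X+1/4}\}$ | $(X,h)$ | all $a_{kl}$ with $l>j$ |
| $f=b_{kj'},\ g=b_{kj}$ | $W\cup\{f\}$ | $[10j',X]\times\{h\}$ | $\{g\}$ |
| an arm and $e_{j0}$ | $W\cup\{f,u_{10j-1/4}\}$ | $(10j,h)$ | $\{g\}$ |
| an arm and $e_{jr}$, $r\ge1$ | $W\cup\{f,z_j\}$ | $[10j,10j+2]\times\{h\}$ | $\{g\}$ |

In each case the members of $D(F)\setminus F$ are tied with $f$ in coordinate $i$ and have larger weight. So $F\in\Delta$ by Lemma 6(a), with $i_f=i$.

In the four cases, respectively, we also know that
$$g<_1u_{X+1/4},\qquad g<_1f,\qquad g<_2u_{10j-1/4},\qquad g<_2z_j.$$
The first and third follow from the exposed points of $g$. The second follows from (B1) and (B3), since $10j+5\le10j'-5$. The fourth is (B5).

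Thus $g$ is below a member of $F$ in all three orders other than $<_i$. Since $g$ is not covered, $f<_ig$. ∎

### The switches are consistent

**Lemma 11.** *For every switch $\{a,b,c\}=\{a_{kj},b_{kj},c_{kj}\}$, the orders $<_1$ and $<_2$ agree on $\{a,b\}$.*

*Proof.* Let $o=c_{kj'}$, where $j'$ is the next clause containing $k$. If there is no such clause, let $o=u_{X+1/4}$. Put
$$F_1=\{a,b,c,o\},\qquad F_2=\{a,b,c,z_j\}.$$
Let $J=[Y_k-j,Y_k+j]$. The rectangles in $D(F_1)$ are those containing $[10j'-1,X]\times J$, or $\{X\}\times J$ if $o$ is the grid vertex. The rectangles in $D(F_2)$ are those containing $[10j,10j+2]\times J$. In both cases $D(F_l)=F_l$. Moreover $T(o)=\{1\}$ in $F_1$ and $T(z_j)=\{2\}$ in $F_2$. By (T1) and Lemma 6(b), both sets are faces.

By (B1), (B3) and (B4),
$$o<_2a,\qquad o<_3c,\qquad o<_4c,\qquad c<_2a.$$
So $o$ is the largest member of $F_1$ in $<_1$. Then $c$ must be its largest member in $<_3$ or $<_4$.

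Suppose the lemma fails. Write $\{a,b\}=\{v,v'\}$ with $v<_1v'$ and $v'<_2v$. In $F_1$, the vertex $v'$ is not largest in $<_1$ or $<_2$. In $F_2$, the vertex $v$ is not largest in $<_1$ or $<_2$, since $v<_2z_j$ by (B5). Thus each of $v,v',c$ is the largest of $\{a,b,c\}$ in $<_3$ or $<_4$. This is impossible for three vertices and two orders. ∎

**Proposition 12.** *If $\Delta$ is realizable, then $\Phi$ is satisfiable.*

*Proof.* Call the occurrence $(k,j)$ true if $b_{kj}<_1a_{kj}$, and false otherwise. By Lemma 11, it is true exactly when $b_{kj}<_2a_{kj}$.

If $(k,j)$ is true and $(k,j')$ is the next occurrence of $k$, then Lemma 10 gives
$$b_{kj'}<_2b_{kj}<_2a_{kj}<_2a_{kj'}.$$
So every occurrence of a variable after a true one is true.

By Lemma 10, the connectors in (1) compare with their neighbours as their weights prescribe. The order $<_1$ has no directed cycle. Hence every positive clause has a true occurrence, and every negative clause has a false occurrence.

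Set a variable true exactly when it has a true occurrence in a positive clause. This satisfies the positive clauses. They precede the negative clauses, so a variable with a false occurrence in a negative clause is set false. The negative clauses are therefore satisfied too. ∎

Propositions 7 and 12 prove Theorem 1(B) for $d=4$.

## 7. Completing the proofs

### Higher dimensions

For $d\ge4$, extend each $x_v$ to $\mathbb R^d$ by repeating its fourth coordinate. Define $P_d$ and $\Delta_d$ as in Section 4, now with $A=\{A_1,\dots,A_d\}$.

Let $\Omega=\{A_4,\dots,A_d\}$. For $F\subseteq V\cup A$, let $\bar F$ be $F\setminus\Omega$, with $A_4$ added back if $\Omega\subseteq F$. The products $y\cdot x_v$ in (2) depend on $y_4,\dots,y_d$ only through their sum. Therefore
$$F\in\Delta_d\iff\bar F\in\Delta.\tag{7}$$
Since $|F|\le|\bar F|+d-4$, the polytope $P_d$ is simplicial.

Suppose $R$ realizes $\Delta$. Repeat its fourth order on the inner vertices to obtain $d$ suspended orders. Then $F$ covers an inner vertex exactly when $\bar F$ does in $R$. So $\Delta_d$ is realizable.

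Conversely, suppose $d$ suspended orders realize $\Delta_d$. For $F\in\Delta$, the set $F\cup\{A_5,\dots,A_d\}$ is a face of $\Delta_d$. Hence $F$ covers no inner vertex with respect to the first four orders, and $\Delta$ is realizable by Lemma 3. This proves Theorem 1(B).

### An unspecified outer facet

**Lemma 13.** *Let $R,R'$ be suspended systems of $d$ orders, and let $\sigma$ be a facet of $\Sigma(R)$. Replace $\sigma$ by $\Sigma(R')$, identifying the suspensions of $R'$ with the vertices of $\sigma$ in any way. The resulting ball is $\Sigma(R'')$ for some suspended $R''$.*

*Proof.* Let $\sigma_i$ be the largest vertex of $\sigma$ in $<_i$. These vertices are distinct. Renumber the orders of $R'$ so that its $i$-th suspension is $\sigma_i$. Form $R''$ by inserting the inner vertices of $R'$, in their $i$-th order, immediately below $\sigma_i$ in $<_i$.

A face of $\Sigma(R')$ covers no new vertex, by construction. It covers no old vertex, since $\sigma$ would cover that vertex too. If an old facet $\tau\ne\sigma$ covered a new vertex, it would have a member $\ge_i\sigma_i$ for every $i$. It would then cover the vertices of $\sigma\setminus\tau$, which is impossible.

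So the new ball is contained in $\Sigma(R'')$. Equality follows as in Lemma 3. ∎

Take a $d$-simplex and glue a copy of $P_d$, along $A$, onto each of two of its facets. The result $P^*$ can be constructed as a rational convex polytope in polynomial time, as follows.

To glue onto a simplex facet $\sigma$ of a polytope $Q$, choose a rational point $p$ beyond $\sigma$ and beneath all other facets of $Q$. The polytope $P_d$ lies in the standard simplex of $\mathbb R^{d+1}$, with its inner vertices in the relative interior. Map this simplex affinely onto $\operatorname{conv}(\sigma\cup\{p\})$, sending $A$ to $\sigma$. The new vertices are beneath the other facets of $Q$. The vertices of $Q$ outside $\sigma$ have nonnegative barycentric coordinates at $\sigma$ and a negative coordinate at $p$. They therefore strictly satisfy all the facet inequalities $y\cdot x\ge x_{d+1}$ of the copy, since $y\ge0$. So the convex hull has exactly the intended facets.

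If $\Delta_d$ is realizable, Lemma 13 realizes $P^*$, with a third facet of the original simplex as outer facet. Conversely, whichever facet of $P^*$ is removed, one copy of $\Delta_d$ survives as a subcomplex. Order dimension is monotone under taking subposets. So if $P^*$ is realizable, then $\Delta_d$ is realizable by Lemma 3(2). This proves Theorem 1(A). ∎

### Proof of Theorem 2

Choose an odd $n>K$. Let $\Phi$ consist of the clauses $\xi_k\vee\xi_{k+1}$ and $\neg\xi_k\vee\neg\xi_{k+1}$ for $k\in\mathbb Z/n$. This formula expresses that an odd cycle is 2-colourable. It is unsatisfiable, but any $K$ of its clauses can be satisfied together. The associated polytope $P^*$ is not realizable.

Let $U\subseteq V$ be nonempty, with $|U|\le K$. Choose an assignment satisfying every clause $j$ with $e_{j0}\in U$, and set the switches accordingly. The cycle (1) of each unsatisfied clause has a member outside $U$. As in Proposition 7, there is therefore an admissible system whose restriction $R$ to $U\cup A$ consists of linear orders.

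By Lemma 5, the subcomplex of $\Delta$ induced on $U\cup A$ is contained in $\Sigma(R)$. By (7), repeating the fourth order gives the same conclusion for $\Delta_d$.

Finally, remove a third facet of the original simplex from $\partial P^*$, and consider a subcomplex on at most $K$ vertices. Apply the preceding conclusion in each of the two copies of $\Delta_d$. Inserting the two resulting Scarf complexes into the simplex by Lemma 13 gives a Scarf complex that contains the subcomplex. ∎
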